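\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Le}{\mathcal L}

\title{Rigidity and universality\\ for fractional thin films of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider $\Gamma$-limits of $W^{s,p}$-Gagliardo seminorms on arbitrary, asymptotically equidistributed subsets of a thin slab $\omega\times(0,\e)\subset\R^d$, and find a sharp dichotomy for $d\ge3$. If $(1-s)p>d-1$, or if $(1-s)p>1$ and the volume fraction does not vanish, then the shape is irrelevant: the scaling is the squared volume and the limit is the $W^{s+1/p,p}$ seminorm on $\omega$. In the remaining cases the shape alone can produce any Mosco limit of double integrals with arbitrary kernels; for $p=2$, any Dirichlet form vanishing on constants. The first statement comes from a continuity theorem for singular double integrals under mere weak convergence of the underlying measures. The same method shows that $C^\infty_c(\R^d)$ is dense in $W^{s,p}(A)$ for every bounded measurable set $A$ if and only if $(1-s)p\ge d-1$.
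\end{abstract}

\section{Introduction}
We study the asymptotic behaviour of the energies
\[
[u]_s^p(A)=\int_{A\times A}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dx\,dy
\]
on thin sets $A\subset\R^d$ whose geometry is left free. For local energies, the theory of thin films covers flat domains $\Omega_\e=\omega\times(0,\e)$ \cite{LDR} as well as heterogeneous films and oscillating profiles \cite{BFF}. Its fractional counterpart was begun by Braides and Solci \cite{BS}, following Murat's suggestion that sets of thin-film type lie behind some difficulties in fractional homogenization \cite{BBD}. Thin sets generated by a microstructure need not be flat, and one would like to know which scalings and which limits are possible in general.

Let us recall the flat case with $p=2$. By \cite{BS}, the energies $(1-s)\e^{2s-3}[u]^2_s(\Omega_\e)$ converge to a multiple of the Dirichlet integral on $\omega$ as $\e\to0$ and $s\to1$. Braides, Pinamonti and Solci \cite{BPS} treat fixed $s$. For $s<\frac12$ the scaling is $\e^2$ and the limit is the squared $H^{s+1/2}(\omega)$ seminorm. For $s\ge\frac12$ the limit is again a Dirichlet integral. Periodic coefficients are studied in \cite{BMS,BMPS}, and thin films for convolution-type energies in \cite{AT}.

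In this paper the films are arbitrary sets $A_k\subset\Omega_{\e_k}$. We ask only that their normalized volume measures tend to the Lebesgue measure on $\omega$. The exponents $s_k$ may vary, with limit $s\in[0,1]$. For $d\ge3$ the answer depends only on
\[
\beta=(1-s)p\qquad\hbox{and on the volume fractions}\qquad |A_k|/|\Omega_{\e_k}|.
\]

{\em Rigidity} (Theorem \ref{rigid}). If $\beta>d-1$, or if $\beta>1$ and the volume fractions stay away from zero, then for every choice of the films the scaling is $|A_k|^2$ and the limit is $[u]^p_{s+1/p}(\omega)$.

{\em Universality} (Theorem \ref{universal}). If $\beta\le1$, or if $\beta\le d-1$ and the volume fractions tend to zero, then connected films can be shaped so that the scaled seminorms converge to any given Mosco limit of double integrals $\int a_j(x,y)|u(x)-u(y)|^pdx\,dy$. The thicknesses, the exponents and the asymptotic volume fractions can all be prescribed.

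Up to subsequences, these two cases are complementary. In the setting of \cite{BS}, namely $p=2$ and $s_k\to1$, they show that removing a vanishing fraction of the flat film and changing the scaling can produce {\em every} Dirichlet form vanishing on constants.

The thresholds are suggested by testing the energy with an affine function. On a slab of thickness $\e$, pairs at distance at most $\e$ contribute $\e^{1+\beta}$, while distant pairs contribute $\e^2$. On a rod of unit length and radius $\rho$ the two contributions are $\rho^{d-1+\beta}$ and $\rho^{2(d-1)}$. Short-range interactions thus prevail on slabs when $\beta\le1$ and on rods when $\beta\le d-1$, by a logarithm in the equality cases. This computation does not prove rigidity: on small balls short-range interactions prevail for all $\beta<d$, so that pointwise convergence may fail. We show that such concentrations can always be avoided by adapting the recovery sequence to the set. The outcome (Theorem \ref{continuity}) is that, for $\alpha<p+1$, the functional
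\[
I^\alpha_\mu(u)=\int\!\!\int\frac{|u(x)-u(y)|^p}{|x-y|^\alpha}\,d\mu(x)\,d\mu(y)
\]
depends continuously on $\mu$ under weak convergence, with no assumption on the local structure of the measures.

This requires excluding a Lavrentiev gap for an arbitrary measure, and leads to a result of independent interest (Theorem \ref{smooth}): restrictions of smooth functions on $\R^d$ are dense in $W^{s,p}(A)$ for all bounded measurable $A$ exactly when $(1-s)p\ge d-1$. Such density is classical for Lipschitz domains \cite{DPV}. For a general open set, Dyda and Kijaczko \cite{DK} prove the density of functions that are smooth in the interior only.

Several ideas have precedents. Lemma \ref{flat} uses a maximal function in the spirit of Lipschitz truncation \cite{AF}. The model for universality is the closure theorem of Camar-Eddine and Seppecher \cite{CS} (see also \cite{Mosco}), who generate Dirichlet forms from local energies by inserting highly conducting fibres. Here there is no coefficient to choose, and we use narrow gaps to create the interactions. Lemma \ref{stiff} is a variant of Brezis's criterion for constant functions \cite{Brezis}. Cantor sets were used to produce Lavrentiev gaps in \cite{FMM,BDS}.

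\section{Notation and preliminaries}
Throughout, $1<p<\infty$, $d\ge2$ and $n=d-1$. The set $\omega\subset\R^n$ is bounded, open, connected and Lipschitz, and $\R^n$ is identified with $\R^n\times\{0\}$. We fix $\e_k\to0^+$ and $s_k\in(0,1)$ with $s_k\to s\in[0,1]$. Unless stated otherwise, $\alpha_k=d+s_kp$, $\alpha=d+sp$ and $\beta=(1-s)p$, so that
\begin{equation}\label{thr}
\beta>d-1\iff\alpha<p+1,\qquad \beta>1\iff\alpha<n+p.
\end{equation}
The integrand in $I^\alpha_\mu$ is set equal to zero on the diagonal.

\subsection{Dimension-reduction convergence}
All measures are finite, positive and supported in a fixed compact set. We use the usual convergence in variable $L^p$ spaces (see \cite{Zhikov}).

\begin{definition}
Let $\mu_k\wto\mu$ weakly$^*$, $u_k\in L^p(\mu_k)$ and $u\in L^p(\mu)$.

{\rm1)} $u_k\wto u$ if $\sup_k\|u_k\|_{L^p(\mu_k)}<\infty$ and $u_k\mu_k\wto u\mu$ weakly$^*$.

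{\rm2)} $u_k\to u$ if for every $\eta>0$ there is a continuous $\phi$ with $\|u-\phi\|_{L^p(\mu)}<\eta$ and $\limsup_k\|u_k-\phi\|_{L^p(\mu_k)}<\eta$.

{\rm3)} Functionals $F_k$ on $L^p(\mu_k)$ {\em Mosco-converge} to $F$ if $\liminf_kF_k(u_k)\ge F(u)$ whenever $u_k\wto u$, and for every $u$ there are $u_k\to u$ with $\limsup_kF_k(u_k)\le F(u)$.
\end{definition}

Strong convergence implies weak convergence, so Mosco convergence implies $\Gamma$-convergence with respect to both. Bounded sequences have weakly converging subsequences. If $u_k\wto u$ and $\mu(\partial B)=0$, then $\int_Bu_k\,d\mu_k\to\int_Bu\,d\mu$.

A {\em film} is a measurable set $A_k\subset\Omega_{\e_k}$ of positive measure. We say that the films {\em fill} $\omega$ if
\begin{equation}\label{fill}
\mu_k=\frac{|\omega|}{|A_k|}\,\Le^d|_{A_k}\ \wto\ \Le^n|_\omega .
\end{equation}
Convergence on films refers to these measures. For $A_k=\Omega_{\e_k}$, strong convergence is the $L^p$ version of the dimension-reduction convergence of \cite{BS}.

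\begin{lemma}[diagonal sequences]\label{diag}
Let $u^j\to u$ in $L^p(\mu)$ and $c_j\to c$. Suppose that for each $j$ there are $u^j_k\to u^j$ with $\limsup_kF_k(u^j_k)\le c_j$. Then there are $u_k\to u$ with $\limsup_kF_k(u_k)\le c$.
\end{lemma}

\begin{proof}
Choose continuous $\phi^j$ with $\|u^j-\phi^j\|_{L^p(\mu)}<1/j$, and increasing $k_j$, such that for $k\ge k_j$ and $i\le j$ we have $F_k(u^j_k)\le c_j+1/j$ and
\[
\|u^j_k-\phi^j\|_{L^p(\mu_k)}<\tfrac1j,\qquad \|\phi^j-\phi^i\|_{L^p(\mu_k)}\le\|\phi^j-\phi^i\|_{L^p(\mu)}+\tfrac1j.
\]
Set $u_k=u^j_k$ for $k_j\le k<k_{j+1}$. Then $\limsup_k\|u_k-\phi^i\|_{L^p(\mu_k)}\le\|u-\phi^i\|_{L^p(\mu)}$, which tends to $0$ as $i\to\infty$.
\end{proof}

\subsection{Fractional energies on varying sets}
\begin{lemma}[lower bound]\label{lower}
If $\mu_k\wto\mu$, $\alpha_k\to\alpha>0$ and $u_k\wto u$, then $\liminf_kI^{\alpha_k}_{\mu_k}(u_k)\ge I^\alpha_\mu(u)$.
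\end{lemma}

\begin{proof}
The kernels $\min\{|x-y|^{-\alpha_k},M\}$ converge locally uniformly to $K=\min\{|x-y|^{-\alpha},M\}$, and $(u_k\mu_k)\otimes\mu_k\wto(u\mu)\otimes\mu$. By Young's inequality, for each continuous $\Phi(x,y)$ the lower limit is at least
\[
\int\!\!\int\big(p(u(x)-u(y))\Phi-(p-1)|\Phi|^{p'}\big)K\,d\mu\,d\mu .
\]
Take the supremum in $\Phi$ and then in $M$.
\end{proof}

\begin{lemma}[compactness]\label{comp}
Let $U\subset\R^n$ be a bounded Lipschitz open set. Let $\mu_k$ be concentrated on $U\times(0,\e_k)$, with $\mu_k\wto\Le^n|_U$, and let $\sup_kI^{\alpha_k}_{\mu_k}(u_k)<\infty$. If $u_k\wto u$, then $u_k\to u$.
\end{lemma}

\begin{proof}
For small $r$, partition $U$ into sets $Q$ with null boundary, diameter at most $r$ and measure at least $cr^n$; the Voronoi cells of a maximal $r/4$-separated set will do. Let $u_{k,Q}$ be the $\mu_k$-mean of $u_k$ on $Q\times\R$. By Jensen's inequality,
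\[
\limsup_k\sum_Q\int_{Q\times\R}|u_k-u_{k,Q}|^p\,d\mu_k\le Cr^{\alpha-n}.
\]
The numbers $u_{k,Q}$ converge to the means of $u$ on the sets $Q$, and the step function defined by these means tends to $u$ in $L^p(U)$ as $r\to0$. Since $\alpha>n$, we get $\limsup_k\|u_k-\phi\|_{L^p(\mu_k)}\le\|u-\phi\|_{L^p(U)}$ for all continuous $\phi$.
\end{proof}

Since the kernels are bounded from below on bounded sets, we also have
\begin{equation}\label{poinc}
\int|u-c_k(u)|^p\,d\mu_k\le C\,I^{\alpha_k}_{\mu_k}(u)
\end{equation}
when the total masses stay away from zero. Here $c_k(u)$ is the $\mu_k$-mean of $u$.

\section{The rigid regime}
In this section, up to Theorem \ref{continuity}, the exponents $\alpha_k$ and $\alpha$ are arbitrary positive numbers.

\subsection{Flattening of Lipschitz functions}
After a small change of a Lipschitz function, any measure interacts with it no more than a one-dimensional measure would.

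\begin{lemma}\label{flat}
Let $\mu$ have total mass $m$, let $f\colon\R^d\to\R$ be $1$-Lipschitz, and let $\Lambda>0$. There is a non-decreasing $1$-Lipschitz function $\varphi\colon\R\to\R$ such that $\varphi(0)=0$, the oscillation of $t-\varphi(t)$ on $\R$ is at most $3m/\Lambda$, and
\begin{equation}\label{flat1}
\int\!\!\int_{|x-y|\le h}|\varphi(f(x))-\varphi(f(y))|^p\,d\mu\,d\mu\le4\Lambda m\,h^{p+1}\quad\hbox{for all }h>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the image of $\mu$ under $f$, and set
\[
G=\{\tau\in\R:\nu((\tau-h,\tau+h))\le2\Lambda h\hbox{ for all }h>0\},\qquad\varphi(t)=\int_0^t1_G\,d\tau.
\]
The weak-type maximal inequality gives $|\R\setminus G|\le3m/\Lambda$. If $|x-y|\le h$, then $|\varphi(f(x))-\varphi(f(y))|^p$ is at most $h^{p-1}$ times the measure of the set of $\tau\in G$ lying strictly between $f(x)$ and $f(y)$. For such $\tau$, both values belong to $(\tau-h,\tau+h)$. By Fubini's theorem the left-hand side of \eqref{flat1} is at most
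\[
h^{p-1}\int_G\nu((\tau-h,\tau+h))^2d\tau\le2\Lambda h^p\int_\R\nu((\tau-h,\tau+h))\,d\tau=4\Lambda mh^{p+1}.\qedhere
\]
\end{proof}

\subsection{Density of Lipschitz functions}
We need no doubling condition on the measure. Its role is taken by averages computed with the truncated kernel itself.

\begin{proposition}\label{dens}
Suppose that either {\rm(a)} $0<\alpha<p+1$, or {\rm(b)} $\alpha=p+1$ and $\mu\le C\Le^d$. If $u\in L^p(\mu)$ and $I^\alpha_\mu(u)<\infty$, then there are Lipschitz functions $v_N$ on $\R^d$ such that $\|v_N-u\|_{L^p(\mu)}+I^\alpha_\mu(v_N-u)\to0$.
\end{proposition}

\begin{proof}
The space of functions in $L^p(\mu)$ with finite energy embeds isometrically as a closed subspace of a product of $L^p$ spaces, and so is reflexive. By Mazur's lemma it suffices to find, for each $N\ge1$, a Lipschitz function $v$ with
\begin{equation}\label{goal}
N\|u-v\|^p_{L^p(\mu)}+I^\alpha_\mu(v)\le C.
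\end{equation}
In this proof, constants may depend on $u$, $\mu$, $d$, $p$ and $\alpha$, but not on $N$ or on the index $j$ below. By scaling we assume that $X=\operatorname{supp}\mu$ has diameter at most $1$.

\smallskip\noindent{\em Step 1: averages.} Choose $g\in C_c(\R^d)$ with $N\|u-g\|^p_{L^p(\mu)}\le1$. For $x\in X$ and $i\ge0$, let $B_i(x)$ be the closed ball with centre $x$ and radius $2^{-i}$, and set
\[
a_i(x)=2^{i\alpha}\mu(B_i(x)),\qquad f_i(x)=\frac1{\mu(B_i(x))}\int_{B_i(x)}|u(y)-u(x)|\,d\mu(y).
\]
Set also $a_{-1}=N$ and $f_{-1}=|u-g|+N^{-1/p}$, and define
\[
e=\sum_{i\ge-1}a_if_i^p,\qquad D_j=\sum_{i=-1}^ja_i,\qquad M_j=\frac1{D_j}\sum_{i=-1}^ja_if_i .
\]
Jensen's inequality gives $\int e\,d\mu\le C(I^\alpha_\mu(u)+1)\le C$ and $D_jM_j^p\le e$. Hardy's weighted inequality \cite[Theorem 332]{HLP} states that $\sum_ja_jM_j^p\le(p')^p\sum_ia_if_i^p$. Hence
\begin{equation}\label{hardy}
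\int D_jM_j^p\,d\mu\le C,\qquad \sum_j\sigma_j\le C,\quad\hbox{where }\sigma_j=\int a_jM_j^p\,d\mu .
\end{equation}
In particular $\liminf_jj\sigma_j=0$. Fix $j\ge1$ with $j\sigma_j\le1$, so large that $|g(x)-g(z)|\le N^{-1/p}$ whenever $|x-z|\le2r$, where $r=2^{-j}$. Define
\[
K(x,y)=\max\{|x-y|,r\}^{-\alpha},\qquad c_z=\frac{Ng(z)+\int u(y)K(z,y)\,d\mu(y)}{N+\int K(z,y)\,d\mu(y)} .
\]
For $x,y\in X$ and $|z-x|\le2r$, the quantities $K(z,y)$, $K(x,y)$ and $\sum_{i=0}^j2^{i\alpha}1_{B_i(x)}(y)$ are comparable. Therefore, for $\mu$-almost every $x$,
\begin{equation}\label{cz}
|u(x)-c_z|\le CM_j(x)\ \hbox{ if }|z-x|\le2r,\qquad \int K(x,y)\,d\mu(y)\le CD_j(x).
\end{equation}

\smallskip\noindent{\em Step 2: cut-off functions.} Let $\rho=r/(4\sqrt d)$. For $z\in\rho\mathbb Z^d$ set $Q_z=z+[-2\rho,2\rho]^d$ and $m_z=\mu(Q_z)$. Apply Lemma \ref{flat} to $\mu|_{Q_z}$, with $f(x)=|x-z|_\infty$ and $\Lambda=12m_z/\rho$; if $m_z=0$, take $\varphi(t)=t$. Then $\varphi(\rho)-\varphi(\rho/2)\ge\rho/4$. Let $\chi_z$ be the truncation between $0$ and $1$ of
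\[
\frac{\varphi(\rho)-\varphi(f(x))}{\varphi(\rho)-\varphi(\rho/2)} .
\]
This function is $4/\rho$-Lipschitz, equals $1$ where $|x-z|_\infty\le\rho/2$, and vanishes where $|x-z|_\infty\ge\rho$. If $|x-y|\le\rho$ and $\chi_z(x)\ne\chi_z(y)$, then $x,y\in Q_z$. By \eqref{flat1},
\begin{equation}\label{cut}
\int\!\!\int_{|x-y|\le h}|\chi_z(x)-\chi_z(y)|^p\,d\mu\,d\mu\le Cm_z^2(h/\rho)^{p+1}\quad\hbox{for }h\le\rho.
\end{equation}
We claim that
\begin{equation}\label{Sz}
S_z:=\int\!\!\int_{|x-y|\le\rho}\frac{|\chi_z(x)-\chi_z(y)|^p}{|x-y|^\alpha}\,d\mu\,d\mu\le Cj\,m_z^2\rho^{-\alpha}+Cm_z .
\end{equation}
In case (a), summing \eqref{cut} over dyadic shells gives $S_z\le Cm_z^2\rho^{-\alpha}$. In case (b), each dyadic shell contributes at most $Cm_z^2\rho^{-\alpha}$, and there are at most $Cj$ shells between $w=\rho^{p+1}$ and $\rho$. The pairs with $|x-y|\le w$ contribute at most
\[
Cm_z\rho^{-p}\int_{|\xi|\le w}|\xi|^{-1}d\xi\le Cm_z\rho^{-p}w^{d-1}\le Cm_z.
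\]
This proves \eqref{Sz}.

\smallskip\noindent{\em Step 3: the approximation.} Since $\sum_z\chi_z\ge1$, the function $v=\sum_z\chi_zc_z/\sum_z\chi_z$ is locally Lipschitz. We make it Lipschitz by changing it far from $X$. By \eqref{cz} we have $|u-v|\le CM_j$ almost everywhere. Since $N\le D_j$, \eqref{hardy} gives $N\|u-v\|^p_{L^p(\mu)}\le C$. Moreover,
\[
\int\!\!\int_{|x-y|>\rho}\frac{|v(x)-v(y)|^p}{|x-y|^\alpha}\,d\mu\,d\mu\le CI^\alpha_\mu(u)+C\int D_j|u-v|^p\,d\mu\le C .
\]
For $x,y\in X$ with $|x-y|\le\rho$ we use the identity
\[
v(x)-v(y)=\frac{\sum_z(\chi_z(x)-\chi_z(y))(c_z-v(y))}{\sum_z\chi_z(x)} .
\]
The number of non-zero terms in the numerator is bounded in terms of $d$. In each of them $y\in Q_z$, and so
\[
|c_z-v(y)|\le b_z:=\max\{|c_z-c_{z'}|:z'\in\rho\mathbb Z^d,\ |z'-z|_\infty\le3\rho\}.
\]
The energy of these pairs is thus at most $C\sum_zb_z^pS_z$. For almost every $x\in Q_z$ we have $b_z\le CM_j(x)$ by \eqref{cz}. We also have $m_z\rho^{-\alpha}\le Ca_j(x)$, because $Q_z\subset B_j(x)$. The cubes $Q_z$ have bounded overlap, so \eqref{Sz} yields
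\[
\sum_zb_z^pS_z\le Cj\int a_jM_j^p\,d\mu+C\int M_j^p\,d\mu\le Cj\sigma_j+C\le C .
\]
This proves \eqref{goal}.
\end{proof}

\subsection{Compactness and $\Gamma$-limit}
\begin{theorem}[continuity with respect to the measure]\label{continuity}
If $\mu_k\wto\mu$ and $\alpha_k\to\alpha\in(0,p+1)$, then $I^{\alpha_k}_{\mu_k}$ Mosco-converges to $I^\alpha_\mu$.
\end{theorem}

\begin{proof}
The lower bound is Lemma \ref{lower}. By Proposition \ref{dens}, Lemma \ref{diag} and homogeneity, it suffices to prove the upper bound for a $1$-Lipschitz function $u$. For every $r>0$, weak convergence gives
\begin{equation}\label{far}
\limsup_k\int\!\!\int_{|x-y|\ge r}\frac{|u(x)-u(y)|^p}{|x-y|^{\alpha_k}}\,d\mu_k\,d\mu_k\le I^\alpha_\mu(u).
\end{equation}
Let $\varphi_{k,\Lambda}$ be given by Lemma \ref{flat} for $\mu_k$ and $f=u$, and set $u_{k,\Lambda}=\varphi_{k,\Lambda}\circ u$. Then $\|u_{k,\Lambda}-u\|_\infty\le C/\Lambda$. The increments of $u_{k,\Lambda}$ are bounded by those of $u$, so \eqref{far} also bounds their long-range energy.

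Fix $\alpha'\in(\alpha,p+1)$ and $r<1$. Summing \eqref{flat1} over dyadic shells, we find that for large $k$ the pairs with $|x-y|<r$ contribute at most $C\Lambda r^{p+1-\alpha'}$. Letting $k\to\infty$ and then $r\to0$ gives $\limsup_kI^{\alpha_k}_{\mu_k}(u_{k,\Lambda})\le I^\alpha_\mu(u)$ for every $\Lambda$. If $\Lambda_k\to\infty$ slowly enough, then $u_{k,\Lambda_k}$ is a recovery sequence.
\end{proof}

\begin{theorem}[rigidity]\label{rigid}
Let the films $A_k$ fill $\omega$, and suppose that either

{\rm(i)} $\beta>d-1$, or

{\rm(ii)} $\beta>1$ and $\liminf_k|A_k|/|\Omega_{\e_k}|>0$.

\noindent Then the functionals $|\omega|^2|A_k|^{-2}[u]^p_{s_k}(A_k)$ Mosco-converge to
\[
\int_{\omega\times\omega}\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dx\,dy=[u]^p_{s+1/p}(\omega),
\]
and sequences with bounded energy are strongly precompact up to additive constants.

In case {\rm(i)}, moreover, let $A_k$ be any measurable subsets of a fixed ball, of positive measure, with $|A_k|^{-1}\Le^d|_{A_k}\wto\mu$. Then $|A_k|^{-2}[u]^p_{s_k}(A_k)$ Mosco-converges to $I^\alpha_\mu$.
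\end{theorem}

\begin{proof}
The scaled functionals are $I^{\alpha_k}_{\mu_k}$, with $\mu_k$ as in \eqref{fill}. Compactness follows from \eqref{poinc} and Lemma \ref{comp}. Both convergence statements in case (i) follow from \eqref{thr} and Theorem \ref{continuity}.

In case (ii) we have $\mu_k(B(x,h))\le Ch^n$ for all $x$ and $h$. Fix $\alpha'\in(\alpha,n+p)$. For a Lipschitz function $u$ and large $k$, the pairs with $|x-y|<r<1$ contribute at most $Cr^{n+p-\alpha'}$. Together with \eqref{far}, this shows that the constant sequence is a recovery sequence. Lipschitz functions are dense in $W^{s+1/p,p}(\omega)$, since $\omega$ is Lipschitz and $s+1/p<1$ \cite{DPV}. Lemmas \ref{diag} and \ref{lower} conclude the proof.
\end{proof}

\section{The universal regime}
In this section $d\ge3$. We denote by $\mathcal K_p(\omega)$ the class of all Mosco limits in $L^p(\omega)$ of sequences
\begin{equation}\label{Dj}
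E_j(u)=\int_{\omega\times\omega}a_j(x,y)|u(x)-u(y)|^p\,dx\,dy,\qquad0\le a_j\in L^\infty(\omega\times\omega).
\end{equation}
It contains $[u]^p_\sigma(\omega)$ for all $\sigma\in(0,1)$, by truncation of the kernel, and $\int_\omega|\nabla u|^pdx$ by \cite{BBM,Ponce}. For $p\ne2$ it also contains functionals such as $\min_c\int_\omega|u-c|^pdx$, which are not double integrals of this form \cite{BDM}.

For $p=2$ the class has a well-known description (compare \cite{Mosco,CS}), whose proof we include. By a {\em Dirichlet form} we mean a lower semicontinuous quadratic form $L^2(\omega)\to[0,\infty]$ that does not increase under composition with $1$-Lipschitz functions vanishing at $0$. We do not require a dense domain.

\begin{lemma}\label{dir}
Every Dirichlet form $E$ with $E(1)=0$ belongs to $\mathcal K_2(\omega)$.
\end{lemma}

\begin{proof}
The forms $Y_j(v)=\inf_w\{E(w)+j\|v-w\|_2^2\}$ are continuous Dirichlet forms, vanish on constants, and increase to $E$. Consider the step functions of a finite partition of $\omega$ into sets $Q$ of positive measure. On this space the matrix of $Y_j$ has zero row sums. Its off-diagonal entries are non-positive, as we see by comparing $1_Q-1_{Q'}$ with its modulus. Hence $Y_j(v)=\sum c_{QQ'}(v_Q-v_{Q'})^2$ with $c_{QQ'}\ge0$.

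Define $E_j$ by the kernel $c_{QQ'}/(|Q||Q'|)$ on $Q\times Q'$, and let $P_j$ be the averaging projection. By Jensen's inequality $E_j(u)\ge Y_j(P_ju)$, with equality on step functions. Choose $u^i$ such that the pairs $(u^i,E(u^i))$ are dense in the graph of $E$. Take the $j$-th partition of mesh at most $1/j$, and so fine that $Y_j(P_ju^i)\le E(u^i)+1/j$ for $i\le j$. The upper bound follows from Lemma \ref{diag}. If $u_j\wto u$, then $P_ju_j\wto u$, so that $\liminf_jE_j(u_j)\ge Y_l(u)$ for every $l$. This gives the lower bound.
\end{proof}

\subsection{Stiff films}
We construct periodic sets on which, at the scale of the long-range interactions, only locally constant limits have finite energy. We consider two cases.

\smallskip
{\bf(A)} $\beta\le1$ and $\theta_k=1$. We set $G_k=G^i_k=\R^n$ for $i=1,\dots,n$, and $\ell_k=2\e_k$.

{\bf(B)} $\beta\le d-1$, $\theta_k\in(0,1]$ and $\theta_k\to0$. We set
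\[
\ell_k=\sqrt n\,\theta_k^{1/(n-1)}+\e_k,\qquad L_k=\int_{\ell_k}^1h^{p-\alpha_k}dh .
\]
Since $\alpha\ge p+1$, Fatou's lemma gives $L_k\to\infty$. For large $k$ define $\delta_k^{n-1}=L_k^{-1/2}$ and $w_k=\delta_k(\theta_k/n)^{1/(n-1)}$, and consider the grid
\[
G_k=\bigcup_{i=1}^nG^i_k,\qquad G^i_k=\{x\in\R^n:x_l\in\delta_k\mathbb Z+(0,w_k)\hbox{ for all }l\ne i\}.
\]
Each $G^i_k$ has density $\theta_k/n$, and the pairwise intersections have density $o(\theta_k)$.

\smallskip
In both cases, for a bounded open set $W\subset\R^n$ with $|\partial W|=0$, we have
\[
\mu^W_k:=\frac1{\theta_k\e_k}\,\Le^d|_{(W\cap G_k)\times(0,\e_k)}\ \wto\ \Le^n|_W .
\]

\begin{lemma}\label{stiff}
If $u_k\wto u$ with respect to $\mu^W_k$ and $\sup_kI^{\alpha_k}_{\mu_k^W}(u_k)<\infty$, then $u$ is constant on each component of $W$.
\end{lemma}

\begin{proof}
Fix an open cube $U\subset\!\subset W$, a function $\phi\in C^\infty_c(U)$, regarded as independent of $x_d$, and $i\le n$. Write points of $\R^d$ as $(t,y)$, with $t=x_i$. The measure $\nu_k=(\theta_k\e_k)^{-1}\Le^d|_{G^i_k\times(0,\e_k)}$ is a product $dt\otimes\tau_k(dy)$. On $U\times\R$ it is bounded by $\mu^W_k$ and tends to $c_*\Le^n$, where $c_*$ is $1$ or $1/n$. By Lemma \ref{comp}, $u_k\to u$ strongly on $U\times\R$. Consequently
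\[
\int u_k\,\partial_i\phi\,d\nu_k\to\gamma:=c_*\int_Uu\,\partial_i\phi\,dx .
\]
We must show that $\gamma=0$.

For $h\ge\ell_k$, partition the cross-section carrying $\tau_k$ into cells $S$ of diameter at most $h$ and measure $\tau_k(S)=q_k(h)$. In case (A) we use boxes of full height, with $q_k(h)=(h/(2\sqrt n))^{n-1}$. In case (B) we use the cross-sections of the single bars, with $q_k(h)=\delta_k^{n-1}/n$. For every $r\in(0,1)$,
\begin{equation}\label{div}
\int_{\ell_k}^rh^{p-\alpha_k}q_k(h)\,dh\to\infty .
\end{equation}
In case (A) this follows from $\alpha\ge n+p$ and Fatou's lemma, and in case (B) from the choice of $\delta_k$.

Choose $y_S\in S$. For $\ell_k\le h\le r$, with $r$ so small that all points involved lie in $U\times\R$, set
\[
X_k(h)=\sum_S\int\frac{\phi(t,y_S)}{q_k(h)}\int_S\!\int_S\big(u_k(t+h,y)-u_k(t,\tilde y)\big)\,d\tau_k(y)\,d\tau_k(\tilde y)\,dt .
\]
A translation in $t$ gives
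\begin{align*}
X_k(h)&=\sum_S\int\!\!\int_Su_k(t,y)\big(\phi(t-h,y_S)-\phi(t,y_S)\big)\,d\tau_k(y)\,dt\\
&=-h\int u_k\,\partial_i\phi\,d\nu_k+O(h^2),
\end{align*}
uniformly in $k$. Let $g_k(h)$ be the integral of $|u_k(t+h,y)-u_k(t,\tilde y)|^p|(h,y-\tilde y)|^{-\alpha_k}$ with respect to $dt\,d\tau_k\,d\tau_k$, over pairs of points in $U\times\R$. Then $\int_0^rg_k\,dh\le I^{\alpha_k}_{\mu_k^W}(u_k)$, and H\"older's inequality gives
\[
|X_k(h)|^p\le Ch^{\alpha_k}g_k(h)/q_k(h)\quad\hbox{for almost every }h.
\]
If $\gamma\ne0$, then for small fixed $r$ and large $k$ we have $|X_k(h)|\ge|\gamma|h/2$ on $(\ell_k,r)$. Hence $g_k(h)\ge c\,h^{p-\alpha_k}q_k(h)$ there, and \eqref{div} contradicts the energy bound.
\end{proof}

The argument in case (A) also applies when $d=2$. It shows that the conclusion of Theorem \ref{rigid} fails for the flat film if $\beta\le1$, so condition (i) is sharp in that dimension too.

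\subsection{Networks of capacitors}
We now arrange the components of $W$ so that their mutual interactions reproduce a given network. We write $I_W=I^\alpha_{\Le^n|_W}$, and recall that $n\ge2$ and $\alpha\ge n+1$.

\begin{lemma}\label{cap}
Let $B_1,\dots,B_N\subset\omega$ be disjoint closed cubes, let $\eta>0$, and let $\mathcal N(v)=\sum_{i<l}c_{il}|v_i-v_l|^p$ with $c_{il}\ge0$. There exist $t>0$ and an open set $W\subset\!\subset\omega$ containing the cubes, with $|\partial W|=0$ and $|W\setminus\bigcup_iB_i|\le\eta$, such that the following hold.

{\rm(i)} $W$ has finitely many components, and their closures are disjoint.

{\rm(ii)} If $u$ is constant on each component and $u=v_i$ on $B_i$, then $tI_W(u)\ge\mathcal N(v)$.

{\rm(iii)} For every $v\in\R^N$ there is such a function $u$ with $|u|\le|v|_\infty$ and $tI_W(u)\le\mathcal N(v)+\eta|v|^p_\infty$.
\end{lemma}

\begin{proof}
For each pair $e=\{i,l\}$ with $c_e=c_{il}>0$, draw a simple polygonal arc from $B_i$ to $B_l$ which otherwise lies in the connected open set $\omega\setminus\bigcup_jB_j$. By general position we may take the arcs disjoint if $n\ge3$. If $n=2$, we may assume that they meet only at finitely many transversal double crossings, away from corners and endpoints.

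Mark $m_e\ge1$ points on the arc $e$, none of them a corner or an endpoint, so that each crossing is marked on exactly one of its two arcs. At each marked point $z$ choose a hyperplane $H_z$ transversal to the arc on which $z$ is marked. If $z$ is a crossing, let $H_z$ be the line containing the other arc near $z$. Choose $\rho$ so small that the closed balls $\overline B(z,\rho)$ are disjoint, lie in $\omega\setminus\bigcup_jB_j$, meet the arcs only in the diameters through $z$, and have total volume less than $\eta/2$.

Removing from $\overline B(z,\rho)$ the points at distance less than $\delta$ from $H_z$ leaves two caps $C^\pm_z$. Their interaction
\[
g(\delta)=2\int_{C^+_z\times C^-_z}|x-y|^{-\alpha}\,dx\,dy
\]
is continuous on $(0,\rho)$ and tends to $0$ as $\delta\to\rho$. It tends to $\infty$ as $\delta\to0$, since $\alpha\ge n+1$. For $z$ marked on $e$ and $t>0$, choose the width $\delta=\delta_z$ so that $t\,g(\delta_z)=m_e^{p-1}c_e$. Then $\delta_z\to0$ as $t\to0$. For small $t$, remove from the arc $e$ its segment between the two caps at $z$. A crossing arc is left intact; it passes through the gap without touching the caps.

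Let $Z$ be the compact union of the cubes, the caps and the remaining parts of the arcs. It has one component for each cube and $m_e-1$ further components for each $e$. The components along $e$ form a chain from $B_i$ to $B_l$ with $m_e$ gaps. For $u$ constant on the components, let $\Delta_zu$ be its jump across the gap at $z$. The arcs are null sets, and all pairs of cubes or caps other than $(C_z^+,C_z^-)$ are at a distance bounded from below independently of $t$. Therefore
\begin{equation}\label{capest}
0\le tI^\alpha_{\Le^n|_Z}(u)-\sum_e\sum_{z\text{ marked on }e}m_e^{p-1}c_e|\Delta_zu|^p\le Ct\|u\|_\infty^p ,
\end{equation}
with $C$ independent of $t$. By convexity the double sum is at least $\mathcal N(v)$, with equality if the jumps along each chain are equal. In that case $|u|\le|v|_\infty$.

Fix $t$ with $Ct\le\eta/2$, and let $W$ be the open $\varrho$-neighbourhood of $Z$. Its boundary is a level set of a distance function, and so is null. For small $\varrho$ its components correspond to those of $Z$ and have disjoint closures. As $\varrho\to0$, we have $|W\setminus Z|\to0$, and the interactions between components decrease to those for $Z$. The claims follow from \eqref{capest}.
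\end{proof}

\subsection{Construction of the films}
\begin{theorem}[universality]\label{universal}
Let $d\ge3$, and let $\e_k$, $s_k$ and $\theta_k\in(0,1]$ be given. Suppose that either $\beta\le1$, or $\beta\le d-1$ and $\theta_k\to0$. For every $E\in\mathcal K_p(\omega)$ there are connected open films $A_k$ filling $\omega$, and numbers $\lambda_k>0$, such that
\[
\frac{|A_k|}{\theta_k|\Omega_{\e_k}|}\to1\qquad\hbox{and}\qquad\lambda_k[u]^p_{s_k}(A_k)\ \hbox{ Mosco-converges to }E.
\]
If $p=2$, the limits obtained in this way are exactly the Dirichlet forms vanishing on constants.
\end{theorem}

\begin{proof}
If $\beta\le1$, we replace $\e_k$ by $\theta_k\e_k$ and $\theta_k$ by $1$. We are thus in case (A) or (B). Let $E_j$ as in \eqref{Dj} converge to $E$. Choose $u^i$ such that the pairs $(u^i,E(u^i))$ are dense in the graph of $E$, and recovery sequences $u^i_j\to u^i$ for $E_j$.

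\smallskip\noindent{\em Step 1: discretization.} For each $j$, consider the dyadic cubes $Q$ of one generation, of side at most $1/j$, whose closures lie in $\omega$. Let $R_j$ be the rest of $\omega$. For $v=(v_Q)$, let $Jv$ equal $v_Q$ on $Q$ and $0$ on $R_j$. Since $E_j$ is continuous on $L^p(\omega)$, we can choose the generation so that $(1+\|a_j\|_\infty)|R_j|\le1/j$, and so that for $i\le j$ there are vectors $v^i_j$ with
\[
\|Jv^i_j-u^i_j\|_p\le\tfrac1j,\qquad E_j(Jv^i_j)\le E_j(u^i_j)+\tfrac1j .
\]
Let $\mathcal N_j(v)$ be the part of $E_j(Jv)$ coming from $(\omega\setminus R_j)^2$. It is a network energy as in Lemma \ref{cap}, and
\begin{equation}\label{NE}
\mathcal N_j(v)\le E_j(Jv)\le\mathcal N_j(v)+\tfrac2j\|Jv\|_p^p .
\end{equation}
Choose $\eta_j\in(0,\frac14)$ with $\eta_j(1+|v^i_j|^p_\infty)\le1/j$ for $i\le j$. Let $B_Q$ be the closed cube concentric with $Q$ of volume $(1-\eta_j)|Q|$. Lemma \ref{cap}, applied to these cubes, $\mathcal N_j$ and $\eta_j$, provides $W_j$ and $t_j$.

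\smallskip\noindent{\em Step 2: estimates for fixed $j$.} Write $\mu_{k,j}=\mu_k^{W_j}$ and $F_{k,j}=t_jI^{\alpha_k}_{\mu_{k,j}}$. Let $\bar u_Q$ be the $\mu_{k,j}$-mean of $u$ on $B_Q\times\R$. We claim that the following hold for all $k$ from some $k_j$ on:
\begin{gather}
\big|\mu_{k,j}(B_Q\times\R)-|Q|\big|\le2\eta_j|Q|,\qquad\mu_{k,j}\Big(\R^d\setminus\bigcup_Q(B_Q\times\R)\Big)\le2\eta_j,\label{R1}\\
\mathcal N_j(\bar u)\le(1+\eta_j)F_{k,j}(u)\quad\hbox{for all }u\in L^p(\mu_{k,j}),\label{R2}\\
F_{k,j}(w^i_j)\le\mathcal N_j(v^i_j)+\tfrac2j\quad\hbox{for }i\le j.\label{R3}
\end{gather}
Here $w^i_j$ is the function given by Lemma \ref{cap}(iii) for $v^i_j$. We extend it to a Lipschitz function on $\R^d$, independent of $x_d$ and bounded by $|v^i_j|_\infty$.

Estimates \eqref{R1} and \eqref{R3} follow from $\mu_{k,j}\wto\Le^n|_{W_j}$. For \eqref{R3}, note that only pairs in different components contribute, and these are at positive distance.

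If \eqref{R2} failed for infinitely many $k$, we would find $u_k$ with zero mean, $\mathcal N_j(\bar u_k)=1$ and $F_{k,j}(u_k)<(1+\eta_j)^{-1}$. By \eqref{poinc}, a subsequence converges weakly to some $u$. By Lemma \ref{stiff}, $u$ is constant on the components of $W_j$. Its values $v_Q$ on the cubes are the limits of $(\bar u_k)_Q$, so that $\mathcal N_j(v)=1$. Lemmas \ref{cap}(ii) and \ref{lower} then give $1\le t_jI_{W_j}(u)\le(1+\eta_j)^{-1}$, a contradiction.

\smallskip\noindent{\em Step 3: convergence.} Take $k_j$ increasing. For $k_j\le k<k_{j+1}$ set
\[
A_k=(W_j\cap G_k)\times(0,\e_k),\qquad\lambda_k=t_j(\theta_k\e_k)^{-2},\qquad\mu_k=\mu_{k,j},
\]
so that $F_k:=\lambda_k[\,\cdot\,]^p_{s_k}(A_k)=F_{k,j}$. Since $|R_j|$ and the sides of the cubes tend to zero, \eqref{R1} implies $\mu_k\wto\Le^n|_\omega$. Thus the films fill $\omega$ and have the required volume fractions. The measures in \eqref{fill} differ from $\mu_k$ by factors tending to $1$.

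Let $u_k\wto u$. By Jensen's inequality and \eqref{R1}, the functions $J\bar u_k$ are bounded in $L^p(\omega)$. By \eqref{R1}, H\"older's inequality and uniform continuity,
\[
\int u_k\phi\,d\mu_k-\int_\omega(J\bar u_k)\phi\,dx\to0\quad\hbox{for all continuous }\phi.
\]
Hence $J\bar u_k\wto u$ in $L^p(\omega)$. With $j=j(k)$, \eqref{R2} and \eqref{NE} give
\[
\liminf_kF_k(u_k)\ge\liminf_kE_{j(k)}(J\bar u_k)\ge E(u).
\]

For the upper bound, fix $i$. We have $Jv^i_j\to u^i$ in $L^p(\omega)$ and $\eta_j|v^i_j|_\infty^p\to0$. By \eqref{R1} it follows that $\limsup_k\|w^i_{j(k)}-\phi\|_{L^p(\mu_k)}\le\|u^i-\phi\|_p$ for all continuous $\phi$, so that $w^i_{j(k)}\to u^i$. By \eqref{R3} and \eqref{NE}, $\limsup_kF_k(w^i_{j(k)})\le E(u^i)$. Lemma \ref{diag} extends the upper bound to all $u$.

\smallskip\noindent{\em Step 4: connectedness.} The set $W_j\cap G_k$ has null boundary and is compactly contained in $\omega$. Take a small neighbourhood of its closure and join the finitely many components by thin tubes. This gives a connected open set $\omega_k\subset\omega$ whose additional measure is as small as we wish. We replace $A_k$ by $\omega_k\times(0,\e_k)$.

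Adding a set $Z$ increases the energy of an $L$-Lipschitz function by at most
\[
2\lambda_kL^p|Z|\,\sup_x\int_{\Omega_{\e_k}}|x-y|^{p-\alpha_k}dy,
\]
and the supremum is finite because $s_k<1$. We take $|Z|$ so small that this quantity is at most $1/k$ for all $w^i_j$ with $i\le j$, and that $|Z|(1+|v^i_j|^p_\infty)\le|A_k|/k$ for these $i$. The upper bound is then preserved. So is the lower bound, since restricting a weakly converging sequence to the old films preserves its limit and decreases its energy.

\smallskip
Finally, let $p=2$. Lemma \ref{dir} shows that every Dirichlet form vanishing on constants is obtained. Conversely, any limit is lower semicontinuous by Lemma \ref{diag} and vanishes on constants. It inherits homogeneity, the parallelogram law and the contraction property, because linear combinations and compositions with Lipschitz functions preserve strong convergence.
\end{proof}

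\section{Smooth functions on arbitrary sets}
We now fix $s\in(0,1)$ and a single set $A$. The space $W^{s,p}(A)$ has the norm $\|u\|_{L^p(A)}+[u]_s(A)$. The threshold is the same as for rigidity, but here the equality case lies on the positive side.

\begin{theorem}\label{smooth}
If $(1-s)p\ge d-1$, then the restrictions of functions in $C^\infty_c(\R^d)$ are dense in $W^{s,p}(A)$ for every bounded measurable set $A\subset\R^d$. If $(1-s)p<d-1$, then there is a bounded open set $A$ such that the restrictions of continuous functions on $\R^d$ that belong to $W^{s,p}(A)$ are not dense in it.
\end{theorem}

\begin{proof}
If $\beta\ge d-1$, then $\alpha\le p+1$, and Proposition \ref{dens} applies to $\mu=\Le^d|_A$. It remains to cut off and mollify the Lipschitz approximations.

Let now $\beta<d-1$. We construct two disjoint trees that interact weakly but have traces on the same Cantor set. Choose $\kappa<\frac12$ with $L:=2^d\kappa^{d-sp}>1$, and then $q\in(0,1)$ with
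\begin{equation}\label{q}
Lq^{2(d-1)}<1<Lq^{d-1+\beta}.
\end{equation}

\smallskip\noindent{\em Step 1: the set.} In the interior of $Q=[0,1]^d$ take a regular array of $2^d$ disjoint closed cubes $S_i(Q)$, where the $S_i$ are homotheties of ratio $\kappa$. Let $x^0,x^1$ be the centres of two opposite faces of $Q$. Choose disjoint sets $T^0,T^1\subset Q$ such that $T^\sigma$ is a union of polygonal arcs from $x^\sigma$ to the points $S_i(x^\sigma)$, and meets $S_i(Q)$ only at $S_i(x^\sigma)$. For $d\ge3$ these exist by general position. For $d=2$, take $x^0$ on the left side. Then $T^0$ can reach the right column of squares through the middle corridor, and $T^1$ the left column through the top and bottom corridors.

For a word $w=i_1\dots i_j$ of length $|w|=j\ge0$, set $S_w=S_{i_1}\circ\dots\circ S_{i_j}$ and $T^\sigma_w=S_w(T^\sigma)$. All the sets $T^1_w$ lie in the compact set $T^1\cup\bigcup_iS_i\big(T^1\cup\bigcup_lS_l(Q)\big)$, which is disjoint from $T^0$. The same holds with $0$ and $1$ interchanged. By self-similarity there is $c_0>0$ such that distinct cubes $S_w(Q)$ with $|w|=j$ are at distance at least $c_0\kappa^j$, and
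\[
\operatorname{dist}(T^\sigma_w,T^{1-\sigma}_{w'})\ge c_0\kappa^{|w|}\quad\hbox{whenever }|w'|\ge|w|.
\]
Let $\rho_j=\frac{c_0}4(q\kappa)^j$, and let $A^\sigma_w$ be the open $\rho_{|w|}$-neighbourhood of $T^\sigma_w$. Set $A^\sigma=\bigcup_wA^\sigma_w$ and $A=A^0\cup A^1$. The sets $A^0$ and $A^1$ are disjoint.

\smallskip\noindent{\em Step 2: the function $u=1_{A^1}$ belongs to $W^{s,p}(A)$.} If $|w|=j$, then $|A^\sigma_w|\le C\kappa^{jd}q^{j(d-1)}$. Since $2\kappa<1$, the same bound holds for the union of all $A^\sigma_{w'}$ such that $w'$ begins with $w$. For $x\in A^\sigma_w$, the integral of $|x-y|^{-\alpha}$ over $\bigcup_{|w'|\ge j}A^{1-\sigma}_{w'}$ is therefore at most
\[
C\kappa^{jd}q^{j(d-1)}\sum_{|w''|=j}\big(\kappa^j+\operatorname{dist}(x,S_{w''}(Q))\big)^{-\alpha}\le Cq^{j(d-1)}\kappa^{-jsp}.
\]
Here we used that the cubes are disjoint and that $\alpha>d$. Integrating in $x$ and summing over $w$ and $\sigma$, we obtain $[u]^p_s(A)\le C\sum_j(Lq^{2(d-1)})^j$, which is finite by \eqref{q}.

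\smallskip\noindent{\em Step 3: a trace inequality.} Let $v^\sigma_w$ be the mean of $v$ on the ball of radius $\rho_{|w|}$ centred at $S_w(x^\sigma)$. For $|w|=j$, the balls corresponding to $w$ and $wi$ are joined inside $A^\sigma_w$ by a chain of at most $Cq^{-j}$ balls. These have bounded overlap and radii comparable to $\rho_j$, and consecutive ones intersect. For two consecutive balls $B,B'$, Jensen's inequality gives
\[
|v_B-v_{B'}|^p\le C\rho_j^{sp-d}\int_{B\times B'}\frac{|v(x)-v(y)|^p}{|x-y|^{d+sp}}\,dx\,dy.
\]
By H\"older's inequality along the chain,
\[
|v^\sigma_w-v^\sigma_{wi}|^p\le Cq^{-j(p-1)}\rho_j^{sp-d}\,[v]^p_s(A^\sigma_w).
\]
Set $\ell^\sigma_j(v)=2^{-dj}\sum_{|w|=j}v^\sigma_w$. The sets $A^\sigma_w$ with $|w|=j$ are disjoint, so averaging over $w$ and $i$ yields
\[
|\ell^\sigma_j(v)-\ell^\sigma_{j+1}(v)|^p\le C(Lq^{d-1+\beta})^{-j}\,[v]^p_s(A^\sigma).
\]
By \eqref{q}, the limit $\ell(v)=\lim_j(\ell^1_j(v)-\ell^0_j(v))$ exists and defines a continuous linear functional on $W^{s,p}(A)$. It vanishes on functions that are continuous on $\R^d$, because the balls defining $v^0_w$ and $v^1_w$ lie within distance $C\kappa^{|w|}$ of each other. Since $\ell(u)=1$, these functions are not dense.
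\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E. Acerbi and N. Fusco. Semicontinuity problems in the calculus of variations. {\em Arch. Rational Mech. Anal.} 86 (1984).
\bibitem{AT} N. Ansini and A. Tribuzio. Multiscale analysis and homogenization of nonlocal thin films. arXiv:2605.05988, 2026.
\bibitem{BDS} A. Kh. Balci, L. Diening, and M. Surnachev. New examples on Lavrentiev gap using fractals. {\em Calc. Var. Partial Differential Equations} 59 (2020).
\bibitem{BBM} J. Bourgain, H. Brezis, and P. Mironescu. Another look at Sobolev spaces. In {\em Optimal Control and Partial Differential Equations}, IOS, Amsterdam, 2001.
\bibitem{BBD} A. Braides, G. C. Brusca, and D. Donati. Another look at elliptic homogenization. {\em Milan J. Math.} 92 (2024).
\bibitem{BDM} A. Braides and G. Dal Maso. Validity and failure of the integral representation of $\Gamma$-limits of convex non-local functionals. {\em J. Funct. Anal.} 286 (2024).
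\bibitem{BFF} A. Braides, I. Fonseca, and G. Francfort. 3D-2D asymptotic analysis for inhomogeneous thin films. {\em Indiana Univ. Math. J.} 49 (2000).
\bibitem{BMPS} A. Braides, S. Mannella, M. Picerni, and A. J. A. Schiavoni Piazza. Homogenization of Gagliardo seminorms: the global picture. arXiv:2611.41499, 2026.
\bibitem{BMS} A. Braides, S. Mannella, and A. J. A. Schiavoni Piazza. Homogenization and averaging in the Bourgain--Brezis--Mironescu limit. arXiv:2609.21933, 2026.
\bibitem{BPS} A. Braides, A. Pinamonti, and M. Solci. Dimension reduction of fractional Sobolev seminorms on thin domains. arXiv:2603.13968, 2026.
\bibitem{BS} A. Braides and M. Solci. A Bourgain-Brezis-Mironescu result for fractional thin films. arXiv preprint, August 2025.
\bibitem{Brezis} H. Brezis. How to recognize constant functions. Connections with Sobolev spaces. {\em Russian Math. Surveys} 57 (2002).
\bibitem{CS} M. Camar-Eddine and P. Seppecher. Closure of the set of diffusion functionals with respect to the Mosco-convergence. {\em Math. Models Methods Appl. Sci.} 12 (2002).
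\bibitem{DPV} E. Di Nezza, G. Palatucci, and E. Valdinoci. Hitchhiker's guide to the fractional Sobolev spaces. {\em Bull. Sci. Math.} 136 (2012).
\bibitem{DK} B. Dyda and M. Kijaczko. On density of smooth functions in weighted fractional Sobolev spaces. {\em Nonlinear Anal.} 205 (2021).
\bibitem{FMM} I. Fonseca, J. Mal\'y, and G. Mingione. Scalar minimizers with fractal singular sets. {\em Arch. Ration. Mech. Anal.} 172 (2004).
\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya. {\em Inequalities}. Second edition, Cambridge University Press, 1952.
\bibitem{LDR} H. Le Dret and A. Raoult. The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity. {\em J. Math. Pures Appl.} 74 (1995).
\bibitem{Mosco} U. Mosco. Composite media and asymptotic Dirichlet forms. {\em J. Funct. Anal.} 123 (1994).
\bibitem{Ponce} A. C. Ponce. A new approach to Sobolev spaces and connections to $\Gamma$-convergence. {\em Calc. Var. Partial Differential Equations} 19 (2004).
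\bibitem{Zhikov} V. V. Zhikov. On an extension of the method of two-scale convergence and its applications. {\em Sb. Math.} 191 (2000).
\end{thebibliography}
\end{document}
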